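\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\cc{\mathbb{C}}
\def\uu{\Upsilon}
\def\ee{\mathrm{e}}
\def\ii{\mathrm{i}}
\def\Ar{\mathrm{Ar}}
\def\div{\mathrm{div}\,}

\begin{document}

\title{Gradient of the theta function and de Jong's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A formula of de Jong expresses the norm of the bordered hessian of the theta
function, on the theta divisor of a jacobian, through the canonical Green's
function and the delta-invariant of the Riemann surface. We derive this
formula, with its constant, from the equation that defines the
delta-invariant, by evaluating one determinant and taking two first order
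limits.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

In \cite{jo} de Jong introduced a function $\eta$ that cuts out the
ramification of the Gauss map on the theta divisor of a principally polarised
abelian variety. It is built as follows. Take a symmetric complex $g\times g$
matrix $\tau$ whose imaginary part $Y$ is positive definite, and let $\Theta$
be the divisor on $\cc^g/(\zz^g+\tau\zz^g)$ of the Riemann theta function
\[ \theta(z)=\sum_{n\in\zz^g}\ee^{\pi\ii\,{}^tn\tau n+2\pi\ii\,{}^tnz}\,. \]
If $\nabla\theta=(\theta_k)$ is the column of first derivatives of $\theta$
and $H=(\theta_{kl})$ the matrix of second derivatives, then $\eta$ is the
bordered hessian
\[ \eta=\det\begin{pmatrix}H&\nabla\theta\\ {}^t\nabla\theta&0\end{pmatrix}, \]
taken at the zeroes of $\theta$.

Suppose that $\tau$ is a period matrix of a compact Riemann surface $X$, with
canonical Green's function $G$ and delta-invariant $\delta$. Let $D$ be an
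effective divisor of degree $g-1$ with $h^0(D)=1$, and let $\sigma(D)$ be the
effective divisor that completes it to a canonical divisor. The main result of
\cite{jo2}, Theorem~4.4 there, computes a natural norm of $\eta$ at $D$:
\[ \|\eta\|(D)=\ee^{-\delta/4}\cdot\|\Lambda\|(D)^{g-1}\cdot G(D,\sigma(D))\,. \]
The positive function $\|\Lambda\|$ is described in
Proposition~\ref{lambda} below. Wilms \cite{wi} used this formula to extend
$\delta$ to indecomposable principally polarised abelian varieties.

The proof in \cite{jo2} is global. It compares curvature currents on
$X^{g-1}$, invokes the normality of $\Theta$ to get the formula up to a
constant, and finds the constant from a separate identity between $\eta$ and
the Wronskian. Later Wilms obtained a holomorphic analogue by differentiating
an identity of Fay (\cite{wi2}, Proposition~2.2). He evaluates $\eta$ in $g-1$
different bases of $\cc^g$, each formed by the tangent vectors to $X$ at the
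points of $D$ and the derivative of one of them. Comparison with second order
limits of confluent forms of Fay's identity then gives the $(g-1)$-st power of
his formula. The remaining root of unity, which would not matter for norms, is
found by a Wronskian computation with Stirling numbers. To pass from the normed
version of his formula to the one displayed above, one also needs
\cite{jo2}, Proposition~4.3.

In this note we give a shorter proof. We use a single basis, formed by the
tangent vectors at the points of $D$ and at one more point $R$, which is left
free. The gradient of $\theta$ at $D$ can be read as a holomorphic differential
$\alpha$ on $X$, and in our basis the border of the hessian has $\alpha(R)$ as
its only non-zero entry. The equation defining $\delta$ shows that
$|\alpha(R)|$ is an explicit multiple of the absolute determinant of this same
basis. So the determinant cancels, and what remains is the product of the
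derivatives of $\alpha$ at the points of $D$. This product is read off from
$\div\alpha=D+\sigma(D)$. We need no currents on $X^{g-1}$, no information on
the singularities of $\Theta$ or on the Gauss map, and no Wronskians or other
confluent determinants. The existence of $\|\Lambda\|$ comes out along the way,
and the same steps give Wilms's formula with its sign (Remark~\ref{holo}).

Several ingredients are due to others. The differential $\alpha$ is classical;
see \cite{fay}, Chapter~I. The hessian is diagonal on the tangent vectors at
the points of $D$ because $\Theta$ is a translation hypersurface, a point of
view going back to Lie and Poincar\'e \cite{po}. This diagonal form is applied
to $\eta$ in \cite{wi2}, Lemma~2.4, which is the closest precursor of our
Lemma~\ref{hessian}, and for $g=2$ in \cite{jo}, Section~5. The limit taken in
Lemma~\ref{gradient} goes back to Gu\`ardia \cite{gu}; compare \cite{wi2},
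Proposition~2.1. What we add is the choice of basis, the resulting
cancellation, and the use of $\alpha$ to produce both $\|\Lambda\|$ and
$G(D,\sigma(D))$.

\section{Norms of $\theta$ and $\eta$}

For $z$ in $\cc^g$ with imaginary part $y$, put
$h(z)=(\det Y)^{1/4}\,\ee^{-\pi\,{}^tyY^{-1}y}$. The norms introduced in
\cite{fa}, p.~401 and \cite{jo2}, Section~2 can be written as
\[ \|\theta\|=h\cdot|\theta|\,,\qquad
   \|\eta\|=\det Y\cdot h^{g+1}\cdot|\eta|\,. \]
They descend to continuous functions on the torus and on $\Theta$,
respectively. Indeed, a lattice translation multiplies $\theta$ by a nowhere
vanishing holomorphic function $u$, and $h$ by $|u|^{-1}$. At a zero of
$\theta$ the function $u\theta$ has gradient $(u\theta_k)$ and hessian
$(u\theta_{kl}+u_k\theta_l+u_l\theta_k)$. Row and column operations with the
border remove the last two terms, so $\eta$ gets multiplied by $u^{g+1}$.

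\section{Arakelov invariants of Riemann surfaces}

We collect here the standard facts that we use. Let $X$ be a compact connected
Riemann surface of genus $g\geq1$, and let $v={}^t(v_1,\ldots,v_g)$ be the
basis of holomorphic differentials with periods $(1,\tau)$ on a symplectic
homology basis. By Riemann's theorem (\cite{mu}, Corollary~II.3.6) the divisor
classes of degree $g-1$ are identified with the points of
$\cc^g/(\zz^g+\tau\zz^g)$, in such a way that the effective classes make up
$\Theta$ and adding $R-S$ becomes translation by $\int_S^Rv$. By the bilinear
relations, the entries $\omega_1,\ldots,\omega_g$ of $Y^{-1/2}v$ are
orthonormal for the product $\frac{\ii}{2}\int_X\alpha\wedge\overline\beta$.

Put $\nu=\frac{\ii}{2g}\sum_k\omega_k\wedge\overline{\omega_k}$. Arakelov's
Green's function $G\geq0$ on $X\times X$ is continuous and symmetric, vanishes
exactly on the diagonal, and is determined by
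\[ \frac1{\ii\pi}\partial\overline\partial\log G(P,\cdot)=\nu-\delta_P\,,
   \qquad \int_X\log G(P,\cdot)\,\nu=0\,, \]
with $\delta_P$ the Dirac measure at $P$. We extend $G$ to effective divisors,
multiplicatively in each argument. The rule
$\|dt\|_\Ar(P)=\lim_{Q\to P}|t(Q)-t(P)|/G(P,Q)$, for local coordinates $t$,
defines a smooth metric on the canonical bundle, of curvature $(2g-2)\nu$; see
\cite{ar}, \cite{fa}. Hence for every non-zero holomorphic differential
$\alpha$ there is a constant $L>0$ with
\begin{equation}\label{adm}
\|\alpha\|_\Ar(R)=L\cdot G(\div\alpha,R)\qquad\text{for all $R$ in $X$,}
\end{equation}
since $\log\|\alpha\|_\Ar-\log G(\div\alpha,\cdot)$ is harmonic on $X$.

At each point $P$ we fix a local coordinate $t$ centred at $P$, scaled so that
$\|dt\|_\Ar(P)=1$. This means that
\begin{equation}\label{unit}
G(P,Q)\sim|t(Q)|\qquad\text{as }Q\to P\,.
\end{equation}
We expand a differential at $P$ as $\alpha=(\alpha(P)+\alpha'(P)t+\cdots)\,dt$,
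so that $\|\alpha\|_\Ar(P)=|\alpha(P)|$.

Finally, given points $P_1,\ldots,P_g$, let $V$ be the matrix with columns
$v(P_1),\ldots,v(P_g)$. Then
$\|\det\omega_k(P_l)\|_\Ar=(\det Y)^{-1/2}|\det V|$, and the equation by which
Faltings defines $\delta$ (\cite{fa}, p.~402) reads
\begin{equation}\label{faltings}
\|\theta\|(P_1+\cdots+P_g-S)=\ee^{-\delta/8}\cdot
\frac{(\det Y)^{-1/2}\,|\det V|}{\prod_{k<l}G(P_k,P_l)}\cdot
\prod_{k=1}^gG(P_k,S)\,.
\end{equation}
It holds for generic points, and so by continuity for all distinct
$P_1,\ldots,P_g$ and all $S$.

\section{Main result}

Let $\uu$ be the set of effective divisors $D$ of degree $g-1$ with
$h^0(D)=1$. It is open in the symmetric power $X^{(g-1)}$, so the reduced
divisors are dense in it. For $D$ in $\uu$ the holomorphic differentials
vanishing on $D$ form a line, by Riemann--Roch. We write $D+\sigma(D)$ for the
divisor of a generator. The map $\sigma\colon\uu\to X^{(g-1)}$ is continuous,
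because its target is compact and its graph, the set of pairs with canonical
sum, is closed.

Throughout this section we write $D=P_1+\cdots+P_{g-1}$ and $R=P_g$, and $V$ is
the matrix belonging to these $g$ points. The indices $i,j$ run from $1$ to
$g-1$; for $g=1$ products over them are empty. We choose $z$ in $\cc^g$
representing $D$, abbreviate $h=h(z)$, and put
\[ \alpha=\sum_{k=1}^g\theta_k(z)\,v_k\,,\qquad
   \Pi=\prod_{i<j}G(P_i,P_j)\,. \]
None of $h$, $\alpha$, $\Pi$ depends on $R$. The first lemma expresses $\eta$
in terms of $\alpha$.

\begin{lem}\label{hessian}
The differential $\alpha$ vanishes at each $P_i$, and
\[ \eta(z)\cdot(\det V)^2=(-1)^g\,\alpha(R)^2\prod_i\alpha'(P_i)\,. \]
\end{lem}

\begin{proof}
Since $\theta$ vanishes on effective classes, we have
\[ \theta\Bigl(z+\sum_i\int_{P_i}^{x_i}v\Bigr)=0 \]
identically for $x_i$ near $P_i$. Differentiating once at
$(P_1,\ldots,P_{g-1})$ gives $\alpha(P_i)=0$. Differentiating twice gives,
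with $H=H(z)$,
\[ {}^tv(P_i)\,H\,v(P_j)=0\quad(i\neq j)\,,\qquad
   {}^tv(P_i)\,H\,v(P_i)+\alpha'(P_i)=0\,. \]
Therefore
\[ \begin{pmatrix}{}^tV&0\\0&1\end{pmatrix}
   \begin{pmatrix}H&\nabla\theta\\ {}^t\nabla\theta&0\end{pmatrix}
   \begin{pmatrix}V&0\\0&1\end{pmatrix}
 = \begin{pmatrix}
   -\mathrm{diag}(\alpha'(P_i))&\ast&0\\
   \ast&\ast&\alpha(R)\\
   0&\alpha(R)&0\end{pmatrix}, \]
where the blocks on the right have sizes $g-1,1,1$. Take determinants,
expanding along the last row and the last column.
\end{proof}

The second lemma identifies $\alpha(R)$ inside Faltings's equation.

\begin{lem}\label{gradient}
Let $D$ in $\uu$ be reduced. For $R$ outside $D$ and any $S$ we have
\begin{align}
h\,\|\alpha\|_\Ar(R)&=\ee^{-\delta/8}\,(\det Y)^{-1/2}\,|\det V|\,/\,\Pi\,,
\label{border}\\
\|\theta\|(D+R-S)&=h\,\|\alpha\|_\Ar(R)\cdot G(R,S)\,G(D,S)\,/\,G(D,R)\,.
\label{factor}
\end{align}
Moreover $\alpha$ is non-zero, with divisor $D+\sigma(D)$.
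\end{lem}

\begin{proof}
Let $N$ be the right hand side of (\ref{border}); it does not involve $S$.
Equation (\ref{faltings}) says that
\[ \|\theta\|(D+R-S)=N\cdot G(R,S)\,G(D,S)\,/\,G(D,R)\,. \]
Divide by $G(R,S)$ and let $S\to R$. The right hand side tends to $N$. In the
coordinate $t$ at $R$ we have
$\theta(z-\int_R^Sv)=-\alpha(R)\,t(S)+O(t(S)^2)$, so by (\ref{unit}) the left
hand side tends to $h\,|\alpha(R)|$. This proves (\ref{border}) and
(\ref{factor}).

If $R$ lies outside $D+\sigma(D)$, no non-zero holomorphic differential
vanishes on $D+R$. Then $\det V\neq0$, and (\ref{border}) shows that
$\alpha\neq0$. As $\alpha$ vanishes on $D$ by Lemma~\ref{hessian}, its divisor
is $D+\sigma(D)$.
\end{proof}

We now recover the function $\|\Lambda\|$ of \cite{jo2}, Proposition~4.3.

\begin{prop}\label{lambda}
There is a unique function $\|\Lambda\|\colon\uu\to\rr$ such that
\begin{equation}\label{deflambda}
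\|\theta\|(D+R-S)=\|\Lambda\|(D)\cdot G(R,S)\,G(D,S)\,G(\sigma(D),R)
\end{equation}
for all $D$ in $\uu$ and all $R,S$ in $X$. It is continuous and positive. For
reduced $D$ and all $R$ it satisfies
\begin{equation}\label{normalpha}
h\,\|\alpha\|_\Ar(R)=\|\Lambda\|(D)\cdot G(D,R)\,G(\sigma(D),R)\,.
\end{equation}
\end{prop}

\begin{proof}
Uniqueness is clear. For reduced $D$ we have $\div\alpha=D+\sigma(D)$, so
(\ref{adm}) provides a constant $\|\Lambda\|(D)$ satisfying (\ref{normalpha}).
Substitution in (\ref{factor}) gives (\ref{deflambda}) for $R$ outside $D$,
and then for all $R$ by continuity.

Given any $D_0$ in $\uu$, pick $R_0$ outside $D_0+\sigma(D_0)$ and $S_0$
outside $D_0+R_0$. The function
\[ D\longmapsto
   \frac{\|\theta\|(D+R_0-S_0)}{G(R_0,S_0)\,G(D,S_0)\,G(\sigma(D),R_0)} \]
is continuous near $D_0$ and equals $\|\Lambda\|(D)$ for reduced $D$. By
density it satisfies (\ref{deflambda}) for all $D$ near $D_0$ and all $R,S$.
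It is positive at $D_0$: Riemann--Roch gives $h^0(D_0+R_0)=1$, so the class of
$D_0+R_0-S_0$ is not effective.
\end{proof}

\begin{thm}[de Jong]\label{main}
Every effective divisor $D$ of degree $g-1$ on $X$ with $h^0(D)=1$ satisfies
\[ \|\eta\|(D)=\ee^{-\delta/4}\cdot\|\Lambda\|(D)^{g-1}\cdot G(D,\sigma(D))\,. \]
\end{thm}

\begin{proof}
Both sides are continuous on $\uu$, so we may take $D$ reduced. Choose $R$
outside $D+\sigma(D)$, so that $\det V\neq0$. Taking absolute values in
Lemma~\ref{hessian} and multiplying by $h^{g+1}$, we get
\[ \|\eta\|(D)\cdot(\det Y)^{-1}|\det V|^2
   =\bigl(h\,\|\alpha\|_\Ar(R)\bigr)^2\prod_i h\,|\alpha'(P_i)|\,. \]
When we insert (\ref{border}) the determinants cancel, leaving
\begin{equation}\label{almost}
\|\eta\|(D)=\ee^{-\delta/4}\,\Pi^{-2}\prod_i h\,|\alpha'(P_i)|\,.
\end{equation}
Next divide (\ref{normalpha}) by $G(P_i,R)$ and let $R\to P_i$. Since
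$\alpha(P_i)=0$, it follows from (\ref{unit}) that
\[ h\,|\alpha'(P_i)|
   =\|\Lambda\|(D)\cdot G(\sigma(D),P_i)\prod_{j\neq i}G(P_j,P_i)\,. \]
The product of these expressions over $i$ is
$\|\Lambda\|(D)^{g-1}\,G(D,\sigma(D))\,\Pi^2$, and (\ref{almost}) becomes the
asserted formula.
\end{proof}

\begin{remark}\label{holo}
Lemma~\ref{hessian} holds in arbitrary local coordinates, and it also yields
\cite{wi2}, Proposition~2.2. Take points in general position on $X$ cut along
the homology basis, and write all sections in local coordinates. Fay's
identity, in the form \cite{wi2}, equation~(2.2), is
\[ \theta(P_1+\cdots+P_g-S)=c\cdot
   \frac{\det V\cdot s(S)\prod_{k=1}^gE(P_k,S)}
        {\prod_{k<l}E(P_k,P_l)\,\prod_{k=1}^gs(P_k)}\,. \]
Here $E$ is the prime form, which is antisymmetric with
$E(P,Q)\sim t(Q)-t(P)$. The constant $c$ and the section $s$ are called
$c(\mathcal A)$ and $\sigma_{\mathcal A}$ in \cite{wi2}. Extend $E$ and $s$
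multiplicatively to divisors and put $B=s(D)\prod_{i<j}E(P_i,P_j)$. The limit
$S\to R$ gives $\alpha(R)=-c\det V/B$. Thus Lemma~\ref{hessian} and Fay's
identity become
\[ \eta(z)=(-1)^g\,\frac{c^2}{B^2}\prod_i\alpha'(P_i)\,,\qquad
   \theta(D+R-S)=-\alpha(R)\,\frac{s(S)\,E(R,S)\,E(D,S)}{s(R)\,E(D,R)}\,. \]
Letting $R\to P_i$ in the second equation and multiplying over $i$, we find
\[ \prod_i\frac{\theta(D+P_i-S)}{s(S)\,s(P_i)\,E(P_i,S)^g}
   =\frac{(-1)^{g(g-1)/2}}{B^2}\prod_i\alpha'(P_i)\,. \]
So $\eta(z)$ equals $(-1)^{g(g+1)/2}c^2$ times the product on the left. This
is Wilms's formula, and no root of unity has to be determined.
\end{remark}

\end{document}
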